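\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand\dR{\mathbb R}
\newcommand\dC{\mathbb C}
\newcommand\dN{\mathbb N}
\newcommand\bA{\mathbf A}
\newcommand\Op{\mathsf A_\alpha}
\newcommand\Opf{\mathsf A_0}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cP{\mathcal P}
\newcommand\dd{\,\mathsf d}
\newcommand\ii{\mathsf i}
\newcommand\sess{\sigma_{\rm ess}}
\DeclareMathOperator\Cp{Cap}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\codim{codim}

\title[Eigenvalue clusters for $\delta$-potentials on curves]
{A short proof of the eigenvalue asymptotics for Landau Hamiltonians
with $\delta$-potentials on curves}
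\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Landau Hamiltonian $\Op=(\ii\nabla+\bA)^2+\alpha\delta_\Sigma$ in
$L^2(\dR^2)$ with a sign-definite $\delta$-potential on an arc has eigenvalue
clusters at the Landau levels. A theorem of Behrndt, Exner, Holzmann, and
Lotoreichik expresses their rate of accumulation through the logarithmic
capacity of the arc. A short proof of this theorem is given. It combines the
min-max principle for a resolvent taken next to the cluster with Gronwall's
inequality and Lagrange interpolation. Neither extension theory, nor known
asymptotics for Toeplitz operators, nor orthogonal polynomials are used. All
Landau levels and both signs of $\alpha$ are treated at once, and the arc may be
Lipschitz instead of $C^\infty$-smooth.
\end{abstract}

\maketitle

\section{Introduction}

A thin wire out of which a quantum particle can tunnel is commonly described by
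a $\delta$-potential on a curve; see \cite[Chapter~10]{EK15}. In a homogeneous
magnetic field such a potential splits the infinitely degenerate Landau levels
into clusters of eigenvalues, and the shape of the wire is reflected in the speed
at which these eigenvalues approach the levels.

To be specific, fix $B>0$, put $\bA=\frac B2(-x_2,x_1)^\top$ and
$\nabla_\bA=\ii\nabla+\bA$, let $\Sigma$ be the boundary of a bounded Lipschitz
domain, and let $\alpha\in L^\infty(\Sigma)$ be real. We denote by $\Op$ the
self-adjoint operator in $L^2(\dR^2)$ with the quadratic form
\begin{equation}\label{eq:form}
 \mathfrak a_\alpha[u]=\int_{\dR^2}|\nabla_\bA u|^2\dd x
 +\int_\Sigma\alpha|u|^2\dd\sigma
\end{equation}
on $\cH^1_\bA(\dR^2)=\{u\in L^2(\dR^2):|\nabla_\bA u|\in L^2(\dR^2)\}$. Its
essential spectrum consists of the Landau levels $\Lambda_q=B(2q+1)$,
$q\in\dN_0$. Suppose that $\Gamma=\supp\alpha$ is an arc, and that $\alpha$ is
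uniformly positive, or uniformly negative, on each compact part of $\Gamma$
which avoids the endpoints. For $C^{1,1}$-smooth $\Sigma$ and $C^\infty$-smooth
$\Gamma$, Behrndt, Exner, Holzmann, and Lotoreichik \cite[Theorem~6.5]{BEHL}
proved that eigenvalues $\lambda_k^\pm(q)$ of $\Op$ accumulate to each
$\Lambda_q$ from above or from below, respectively, and that
\begin{equation}\label{eq:main}
 \lim_{k\to\infty}\big(k!\,|\lambda_k^\pm(q)-\Lambda_q|\big)^{1/k}
 =\frac B2\big(\Cp(\Gamma)\big)^2,
\end{equation}
where $\Cp$ is the logarithmic capacity. The objective of this note is a simpler
proof of \eqref{eq:main}; see Theorem~\ref{thm:main}.

Clusters produced by electric potentials were studied in \cite{R90,RW02,MR03}.
Their connection with capacity was found by Filonov and Pushnitski \cite{FP06},
who built on work of Parfenov \cite{P99}, and it was carried over to obstacles
and smooth curves by Pushnitski and Rozenblum \cite{PR07}. The proof of
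\eqref{eq:main} in \cite{BEHL} rests on this chain of results. First, a
Krein-type formula for the resolvent below the spectrum is derived from a quasi
boundary triple; an alternative derivation by forms is in \cite{BHLR22}. Second,
a perturbation result for eigenvalue counting functions
\cite[Proposition~2.2]{PR07} leads to a Toeplitz-type operator on the $q$-th
Landau level. Third, this operator is compared with operators on the lowest level
\cite[Proposition~4.1]{PR07}. Fourth, the eigenvalues of the latter are expressed
through norms of orthogonal polynomials \cite[Lemma~3.1]{FP06}. Finally, these
norms are controlled by the regularity theory of Stahl and Totik \cite{ST92}. The
recent analysis of Landau--Dirac operators with shell interactions in
\cite{BBM26} also relies on \cite{PR07}.

We replace this chain by two observations. The first is that the resolvent should
be taken at a point \emph{next to the cluster}. The eigenvalues in question then
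lie above the essential spectrum of a bounded operator, where the ordinary
min-max principle applies. The resolvent identity, used twice, gives the
comparison with the Toeplitz-type operator; no boundary operator has to be
inverted and no eigenvalues have to be counted inside a gap. The second
observation is that eigenfunctions of the $q$-th level have the form
$e^{-B|z|^2/4}D^qF'$, where $F$ is entire and $D=\partial_z-\frac B2\bar z$, and
that $F\mapsto D^qF'$ is an ordinary differential operator of order $q+1\ge1$
along the arc. Under $q+1$ initial conditions, Gronwall's inequality bounds the
\emph{maximum} of $|F|$ by the $L^1$-norm of $D^qF'$. This single estimate removes
the index $q$ and passes from integral norms to the uniform norm, in which
capacity enters through Lagrange interpolation. Thus the reduction to the lowest
level, the orthogonal polynomials, and their regularity theory all become
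unnecessary. Only textbook facts are quoted, and they are stated in
Section~\ref{sec:prelim} and at the beginning of Section~\ref{sec:singular}.

Several ingredients are borrowed. Making interior eigenvalues extremal by a
resolvent is the classical device behind the Lehmann--Maehly bounds; see
\cite{DP04}. The trial spaces of polynomials, and the division by a
polynomial which is small on $\Gamma$ in Proposition~\ref{prop:upper}, come from
\cite{P99,FP06}; the uniform norm is the setting of \cite{P99}. The idea of
differentiating along the curve and discarding finitely many dimensions appears
in \cite[Section~4.3]{PR07}, where it is combined with a compact embedding in
$L^2$. Interpolation at Fekete points is a standard tool of approximation theory,
and the exhaustion of $\Gamma$ by subarcs is taken from \cite{BEHL}.

The argument also gives the one-sided estimates in
\cite[Theorem~6.4\,(ii) and Proposition~6.6]{BEHL}, and a brief addendum covers
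the accumulation results \cite[Theorems~6.2 and~6.3]{BEHL}. The approximation by
regular potentials and the summability over all clusters, which are separate
results of \cite{BEHL}, are not discussed.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes the notation and lists the standard facts that we
need. The clusters are compared with a Toeplitz-type operator in
Section~\ref{sec:singular}, and the eigenvalues of this operator are estimated in
Section~\ref{sec:toeplitz}. The main results follow in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

We identify $\dR^2$ with $\dC$ and work in the following setting.

\begin{hyp}\label{hyp}
The curve $\Sigma$ is the boundary of a bounded Lipschitz domain
$\Omega\subset\dR^2$, the function $\alpha\in L^\infty(\Sigma)$ is real and not
zero almost everywhere, and $\Gamma$ is its essential support.
\end{hyp}

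An \emph{arc} is a set $\gamma([0,L])\subset\Sigma$, where $L>0$ and $\gamma$ is an
injective parametrization by arc length. The letter $C$ stands for positive
constants which may change from line to line. They never depend on the indices
$k,n$ or on the functions being estimated.

\subsection{The Landau levels}\label{ssec:landau}
Let $\beta=\sqrt{B/2}$. The dilation $x\mapsto\beta x$ shows that $\Op$ is
unitarily equivalent to $\beta^2$ times the operator with field strength $2$,
curve $\beta\Sigma$, and interaction strength $\beta^{-1}\alpha(\cdot/\beta)$.
Since $\Cp(\beta K)^2=\frac B2\Cp(K)^2$, it suffices to prove our results for
$B=2$. This value is assumed for the rest of this subsection and in
Section~\ref{sec:toeplitz}.

The Fock space $\cF$ consists of the entire functions $f=\sum_ja_jz^j$ with
\[
 \|f\|_\cF^2:=\sum_{j\ge0}j!\,|a_j|^2
 =\frac1\pi\int_\dC|f|^2e^{-|z|^2}\dd x<\infty .
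\]
From the series one reads off that
\begin{equation}\label{eq:point}
 |f(z)|\le e^{|z|^2/2}\|f\|_\cF,\qquad f\in\cF,
\end{equation}
and that polynomials $g$ satisfy
\begin{equation}\label{eq:shift}
 \|zg\|_\cF\le\sqrt{1+\deg g}\;\|g\|_\cF,\qquad
 \|g'\|_\cF\le\sqrt{\deg g}\;\|g\|_\cF .
\end{equation}
The space $L^2(\dR^2)$ is the orthogonal sum of the eigenspaces
$\cL_q=\ker(\Opf-\Lambda_q)$, $q\in\dN_0$. Their classical description by creation
operators (see, e.g., \cite[Section~4.2]{PR07}) says that
\begin{equation}\label{eq:U}
 Uf:=\frac{e^{-|z|^2/2}}{\sqrt{\pi q!}}\,D^qf,\qquad
 D^qf=(\partial_z-\bar z)^qf=\sum_{j=0}^q\binom qj(-\bar z)^{q-j}f^{(j)},
\end{equation}
defines a unitary map $U\colon\cF\to\cL_q$.

\subsection{Logarithmic capacity}
For a nonempty compact set $K\subset\dC$ one defines $\Cp(K)=\sup e^{-I(\mu)}$,
where $\mu$ runs through the probability measures on $K$ and
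$I(\mu)=-\iint\ln|z-w|\dd\mu(z)\dd\mu(w)$. Arcs have positive capacity
\cite[Theorem~5.3.2]{Ran95}. By the theorem of Fekete and Szeg\H{o}
\cite[Corollary~5.5.5]{Ran95},
\begin{equation}\label{eq:szego}
 \Cp(K)=\inf\Big\{\max_K|p|^{1/\deg p}:\ p\text{ is a nonconstant monic
 polynomial}\Big\}.
\end{equation}
Moreover, if compact sets $K_j$ increase to $K\setminus Z$ with $Z$ finite, then
\begin{equation}\label{eq:inner}
 \lim_{j\to\infty}\Cp(K_j)=\Cp(K).
\end{equation}
Indeed, $\Cp(K_j)\le\Cp(K)$, and a probability measure $\mu$ on $K$ with
$I(\mu)<\infty$ has no atoms, so that by dominated convergence the energies of its
normalized restrictions to $K_j$ tend to $I(\mu)$.

\subsection{The min-max principle}
Let $T$ be a bounded self-adjoint operator with $\max\sess(T)=0$. We write
$\nu_1(T)\ge\nu_2(T)\ge\dots$ for its positive eigenvalues, repeated according to
multiplicity and followed by zeros if their number is finite. Then
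\begin{equation}\label{eq:minmax}
 \nu_k(T)=\inf_{\codim \mathcal M<k}\ \sup_{u\in\mathcal M,\,\|u\|=1}(Tu,u)
 =\sup_{\dim\mathcal M=k}\ \min_{u\in\mathcal M,\,\|u\|=1}(Tu,u),
\end{equation}
where $\mathcal M$ denotes closed subspaces; see, e.g., \cite{BS87}. We also note
that the upper and lower limits of $(k!\,x_k)^{1/k}$, where $x_k\ge0$, are not
changed when $x_k$ is replaced by $Cx_{k+\ell}$ with fixed $C>0$ and
$\ell\in\mathbb Z$.

\section{The singular perturbation and a Toeplitz-type operator}
\label{sec:singular}

Put $\cH_+=\cH^1_\bA(\dR^2)$ and let $\cH_-$ be its antidual, so that
$\cH_+\subset L^2(\dR^2)\subset\cH_-$. The restriction $\cH_+\to H^1(\Omega)$ is
bounded and the trace $H^1(\Omega)\to L^2(\Sigma)$ is compact. Hence
\[
 J\colon\cH_+\to L^2(\Sigma),\qquad Ju=|\alpha|^{1/2}u|_\Sigma,
\]
is compact, and we denote its adjoint by $J^*\colon L^2(\Sigma)\to\cH_-$. Thus
\eqref{eq:form} is a relatively compact perturbation of the form $\mathfrak a_0$.
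By the KLMN theorem and Weyl's theorem it is closed and bounded from below, and
$\sess(\Op)=\{\Lambda_q:q\in\dN_0\}$. Since $\cH_+$ is the form domain of $\Op$,
the spectral theorem shows that $\Op-\lambda$ extends to an isomorphism
$\cH_+\to\cH_-$ for every $\lambda\in\rho(\Op)$. The same is true for $\Opf$.

Fix $q\in\dN_0$. As in \cite{BEHL}, let
\[
 I_q^+=(\Lambda_q,\Lambda_q+B],\qquad
 I_q^-=\begin{cases}(\Lambda_q-B,\Lambda_q),&q\ge1,\\
 (-\infty,\Lambda_0),&q=0,\end{cases}
\]
and enumerate the eigenvalues $\lambda_k^\pm(q)$ of $\Op$ in $I_q^\pm$, with
multiplicities, so that
\[
 d_k^\pm:=|\lambda_k^\pm(q)-\Lambda_q|
\]
is nonincreasing in $k$. If there are fewer than $k$ of them, we set
$\lambda_k^\pm(q)=\Lambda_q$. Let $T_q$ be the compact nonnegative operator in
$\cL_q$ with the quadratic form $\|Jv\|^2$, and put $\theta_k=\nu_k(T_q)$.

\begin{prop}\label{prop:compare}
There exist $C>0$ and $\ell\in\dN$ such that the following estimates are valid
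for all $k\in\dN$.
\begin{itemize}
\item[\rm(i)] $d^\pm_{k+\ell}\le C\theta_k$.
\item[\rm(ii)] If $\pm\alpha\ge0$, then $\theta_{k+\ell}\le Cd_k^\pm$.
\end{itemize}
\end{prop}

\begin{proof}
Let $s=\pm1$ be the sign under consideration and write $d_k=d_k^\pm$. Choose
$\delta\in(0,B)$ with $\Lambda_q+s\delta\in\rho(\Op)$ and set
\[
 R=\big(\delta-s(\Op-\Lambda_q)\big)^{-1},\qquad
 R_0=\big(\delta-s(\Opf-\Lambda_q)\big)^{-1}.
\]
On $\cL_p$ the operator $R_0$ is multiplication by $(\delta-2Bs(p-q))^{-1}$.
Therefore $R_0-\delta^{-1}$ vanishes on $\cL_q$ and is at most $-\kappa$ on
$\cL_q^\perp$, where $\kappa=\delta^{-1}-(\delta+2B)^{-1}>0$.

Let $S$ be multiplication by the function which equals $1$ where $s\alpha\ge0$
and $-1$ elsewhere. Then $V:=R_0^{-1}-R^{-1}=J^*SJ$ as a map $\cH_+\to\cH_-$.
Inserting $R=R_0+R_0VR$ into the right-hand side of $R=R_0+RVR_0$ we obtain
\begin{equation}\label{eq:T}
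 T:=R-\delta^{-1}=(R_0-\delta^{-1})+G^*(S+X)G,
\end{equation}
where $G=JR_0\colon L^2(\dR^2)\to L^2(\Sigma)$ is compact and $X=SJRJ^*S$ is
compact and self-adjoint in $L^2(\Sigma)$. In particular, $\max\sess(T)=0$. The
positive eigenvalues of $T$ are the numbers $(\delta-d)^{-1}-\delta^{-1}$, where
$0<d<\delta$ and $\Lambda_q+sd$ is an eigenvalue of $\Op$. If $m$ denotes the
finite number of indices with $d_k>\delta$, this means that
\begin{equation}\label{eq:nu}
 \nu_k(T)=\frac{d_{k+m}}{\delta(\delta-d_{k+m})},\qquad\text{and hence}\qquad
 \delta^{-2}d_{k+m}\le\nu_k(T)\le Cd_{k+m}.
\end{equation}

(i) Write $u=v+w$ with $v\in\cL_q$ and $w\in\cL_q^\perp$, and put
$c=2(1+\|X\|)$. Since $Gv=\delta^{-1}Jv$, formula \eqref{eq:T} gives
\[
 (Tu,u)\le-\kappa\|w\|^2+c\|Gw\|^2+c\delta^{-2}\|Jv\|^2 .
\]
As $G$ is compact, $c\|Gw\|^2\le\kappa\|w\|^2$ on a closed subspace of some
finite codimension $m'$ in $\cL_q^\perp$. If $w$ lies in this subspace and $v$ is
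orthogonal to the first $k-1$ eigenvectors of $T_q$, then
$(Tu,u)\le c\delta^{-2}\theta_k\|u\|^2$. Hence
$\nu_{k+m'}(T)\le c\delta^{-2}\theta_k$ by \eqref{eq:minmax}, and (i) follows from
\eqref{eq:nu}.

(ii) Now $S=1$. The compact operator $X$ has a finite number $m''$ of eigenvalues
below $-\frac12$. If $v\in\cL_q$ and $Jv$ is orthogonal to the corresponding
eigenvectors, then \eqref{eq:T} gives
\[
 (Tv,v)=\delta^{-2}\big((1+X)Jv,Jv\big)\ge\tfrac12\delta^{-2}\|Jv\|^2 .
\]
In the span of the first $k+m''$ eigenvectors of $T_q$ these $m''$ conditions
leave a subspace of dimension at least $k$. Hence
$\nu_k(T)\ge\frac12\delta^{-2}\theta_{k+m''}$ by \eqref{eq:minmax}, and (ii)
follows from \eqref{eq:nu}.
\end{proof}

\section{Estimates for the eigenvalues of $T_q$}\label{sec:toeplitz}

Throughout this section $B=2$. By \eqref{eq:U}, the numbers $\theta_k$ are the
min-max values of the form
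\begin{equation}\label{eq:tq}
 \|JUf\|^2=\frac1{\pi q!}\int_\Gamma|\alpha|\,e^{-|z|^2}|D^qf|^2\dd\sigma,
 \qquad f\in\cF .
\end{equation}

\subsection{The upper bound}
Here we test with functions that are divisible by a polynomial which is small on
$\Gamma$; cf.\ \cite{P99,FP06}.

\begin{prop}\label{prop:upper}
One has $\limsup_{k\to\infty}(k!\,\theta_k)^{1/k}\le\Cp(\Gamma)^2$.
\end{prop}

\begin{proof}
Let $\rho>\Cp(\Gamma)$. By \eqref{eq:szego} there is a monic polynomial $p$ of
some degree $m\ge1$ with $|p|<\rho^m$ on $\Gamma$, and hence on a compact
neighborhood $\Gamma'$ of $\Gamma$. Choose $r$ such that $\Gamma'$ and the zeros
of $p$ lie in $\{|z|\le r\}$. For $n=jm+i>r^2$ with $0\le i<m$ put $p_n=z^ip^j$.
Then $|p_n|\le C\rho^n$ on $\Gamma'$, and $|p_n|\ge(\sqrt n-r)^n$ on the circle
$|z|=\sqrt n$.

The functions $f\in\cF$ for which $f/p_n$ is entire form a closed subspace of
codimension at most $n$. For such $f$, the maximum principle for $f/p_n$ in the
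disc $|z|\le\sqrt n$ and \eqref{eq:point} yield
\[
 \max_{\Gamma'}|f|\le C\rho^n\,\frac{e^{n/2}}{(\sqrt n-r)^n}\,\|f\|_\cF .
\]
By \eqref{eq:tq} and Cauchy's estimates for $f,f',\dots,f^{(q)}$ we have
$\|JUf\|\le C\max_{\Gamma'}|f|$. Thus
$\theta_{n+1}\le C\rho^{2n}e^n(\sqrt n-r)^{-2n}$. Since $(n!)^{1/n}\sim n/e$, the
upper limit in question is at most $\rho^2$.
\end{proof}

\subsection{The lower bound}
The first lemma leads from the form \eqref{eq:tq} to the uniform norm, and the
second one from the uniform norm to the norm of $\cF$.

\begin{lem}\label{lem:gronwall}
Let $K=\gamma([0,L])$ be an arc. Then every entire function $F$ which vanishes at
$\gamma(0)$ to order at least $q+1$ satisfies
\[
 \max_K|F|\le C\int_K|D^qF'|\dd\sigma .
\]
\end{lem}

\begin{proof}
Put $y(t)=\sum_{j=0}^q|F^{(j)}(\gamma(t))|$. By \eqref{eq:U} we have
$|F^{(q+1)}|\le|D^qF'|+C\sum_{j=0}^q|F^{(j)}|$ on $K$. Since
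$F^{(j)}(\gamma(0))=0$ for $j\le q$ and $|\gamma'|=1$ almost everywhere,
\[
 y(t)\le\int_0^t\sum_{j=1}^{q+1}|F^{(j)}(\gamma(\tau))|\dd\tau
 \le\int_K|D^qF'|\dd\sigma+C\int_0^ty(\tau)\dd\tau .
\]
The claim follows from Gronwall's inequality.
\end{proof}

\begin{lem}\label{lem:fekete}
Let $K\subset\{|z|\le r\}$ be compact with $\Cp(K)>0$. Then every polynomial $F$
of degree at most $n$, $n\in\dN$, satisfies
\[
 \|F\|_\cF\le(n+1)\,e^{2r\sqrt n}\,\frac{\sqrt{n!}}{\Cp(K)^n}\,\max_K|F| .
\]
\end{lem}

\begin{proof}
Choose $z_0,\dots,z_n\in K$ which maximize $\prod_{i<j}|z_i-z_j|$, and put
$w_i(z)=\prod_{j\ne i}(z-z_j)$. By maximality and \eqref{eq:szego} we have
$|w_i(z_i)|=\max_K|w_i|\ge\Cp(K)^n$. Applying the first inequality in
\eqref{eq:shift} to one factor of $w_i$ after another we find
\[
 \|w_i\|_\cF\le\prod_{j=1}^n(\sqrt j+r)
 \le\sqrt{n!}\,\exp\Big(r\sum_{j=1}^nj^{-1/2}\Big)\le\sqrt{n!}\,e^{2r\sqrt n}.
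\]
It remains to use Lagrange's formula $F=\sum_{i=0}^nF(z_i)\,w_i/w_i(z_i)$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $K\subset\Sigma$ be a finite union of arcs such that
$\int_K|\alpha|^{-1}\dd\sigma<\infty$. Then
$\liminf_{k\to\infty}(k!\,\theta_k)^{1/k}\ge\Cp(K)^2$.
\end{prop}

\begin{proof}
Let $N$ be the number of arcs, put $\ell=N(q+1)$ and $r=\max_K|z|$, and let
$n>\ell$. Denote by $\cP_n$ the space of polynomials of degree at most $n$ which
vanish to order at least $q+1$ at the initial point of each arc. Then
$\dim\cP_n\ge n-\ell$, and $F\mapsto F'$ is injective on $\cP_n$. For $F\in\cP_n$,
Lemma~\ref{lem:gronwall}, the Cauchy--Schwarz inequality, and \eqref{eq:tq} give
$\max_K|F|\le C\|JUF'\|$. Together with \eqref{eq:shift} and
Lemma~\ref{lem:fekete} this shows that
\[
 \|F'\|_\cF^2\le n\|F\|_\cF^2
 \le Cn^3e^{4r\sqrt n}\,\frac{n!}{\Cp(K)^{2n}}\,\|JUF'\|^2 .
\]
By \eqref{eq:minmax} we conclude that
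$n!\,\theta_{n-\ell}\ge C^{-1}n^{-3}e^{-4r\sqrt n}\Cp(K)^{2n}$, and the assertion
follows by taking $n$-th roots.
\end{proof}

\section{Main results on the eigenvalue clusters}\label{sec:main}

From now on $B>0$ is arbitrary again and Hypothesis~\ref{hyp} remains in force.
We begin with the one-sided estimates. No condition on the sign of $\alpha$ is
needed in the first of them.

\begin{thm}\label{thm:bounds}
For every $q\in\dN_0$ the following statements are true.
\begin{itemize}
\item[\rm(i)] $\displaystyle\limsup_{k\to\infty}
 \big(k!\,|\lambda_k^\pm(q)-\Lambda_q|\big)^{1/k}\le\frac B2\Cp(\Gamma)^2$.
\item[\rm(ii)] If $\pm\alpha\ge0$ and $K\subset\Sigma$ is a finite union of arcs
with $\int_K|\alpha|^{-1}\dd\sigma<\infty$, then
\[
 \liminf_{k\to\infty}\big(k!\,|\lambda_k^\pm(q)-\Lambda_q|\big)^{1/k}
 \ge\frac B2\Cp(K)^2 .
\]
\end{itemize}
\end{thm}

\begin{proof}
By Subsection~\ref{ssec:landau} we may assume that $B=2$. Constant factors and
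shifts of the index do not affect these limits. Hence (i) follows from
Propositions~\ref{prop:compare}\,(i) and~\ref{prop:upper}, and (ii) follows from
Propositions~\ref{prop:compare}\,(ii) and~\ref{prop:lower}.
\end{proof}

The next theorem is \cite[Theorem~6.5]{BEHL} without its smoothness assumptions.
We write $B_\varepsilon(x)$ for the disc with center $x$ and radius $\varepsilon$.

\begin{thm}\label{thm:main}
Let $\Gamma=\supp\alpha$ be an arc or a connected component of $\Sigma$. Suppose
that $\pm\alpha\ge0$, and that for all sufficiently small $\varepsilon>0$ the
function $\pm\alpha$ is uniformly positive on
$\Gamma_\varepsilon=\{x\in\Gamma:B_\varepsilon(x)\cap\Sigma\subset\Gamma\}$. Then
for every $q\in\dN_0$ the operator $\Op$ has infinitely many eigenvalues in
$I_q^\pm$, they accumulate to $\Lambda_q$, and
\[
 \lim_{k\to\infty}\big(k!\,|\lambda_k^\pm(q)-\Lambda_q|\big)^{1/k}
 =\frac B2\big(\Cp(\Gamma)\big)^2 .
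\]
\end{thm}

\begin{proof}
Parametrize $\Gamma$ by arc length as $\gamma([0,L])$ and consider the arcs
$K_j=\gamma([1/j,L-1/j])$, $j>2/L$. Since $\gamma((0,L))$ is relatively open in
$\Sigma$, each $K_j$ is contained in $\Gamma_\varepsilon$ for small $\varepsilon$.
Thus $|\alpha|^{-1}$ is essentially bounded on $K_j$, and
Theorem~\ref{thm:bounds}\,(ii) applies with $K=K_j$. By \eqref{eq:inner} we have
$\Cp(K_j)\to\Cp(\Gamma)$, so that the lower bounds converge to the upper bound in
Theorem~\ref{thm:bounds}\,(i). The limit is positive, and therefore
$\lambda_k^\pm(q)\ne\Lambda_q$ for all $k$.
\end{proof}

We close with an addendum which is not needed for Theorem~\ref{thm:main}. It shows
that accumulation itself requires only a definite sign of $\alpha$, and so it
contains \cite[Theorems~6.2 and~6.3]{BEHL}. The bound on the kernel was obtained
for $q=0$ and for circles in \cite{BHLR22}, where the case of general curves was
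left open.

\begin{prop}
For every $q\in\dN_0$ one has $\dim\ker T_q\le q$. If $\pm\alpha\ge0$, then $\Op$
has infinitely many eigenvalues in $I_q^\pm$.
\end{prop}

\begin{proof}
Let $B=2$ and suppose that $Uf_0,\dots,Uf_q\in\ker T_q$. By \eqref{eq:tq} and
continuity, $D^qf_i=0$ on $\Gamma$ for all $i$. In view of \eqref{eq:U}, the last
row of the Wronski matrix $(f_i^{(j)}(z))_{j,i=0}^q$ is then a linear combination
of the other rows at every $z\in\Gamma$. The Wronskian is entire and vanishes on
the infinite compact set $\Gamma$, so it vanishes identically. Hence the entire
functions $f_0,\dots,f_q$ are linearly dependent. In particular, $\theta_k>0$ for
all $k$, and the second claim follows from Proposition~\ref{prop:compare}\,(ii).
\end{proof}

\end{document}
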